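\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\ii{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Sharp heights and infinite-order limits of general rogue wave solutions to the Sasa-Satsuma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The height and all large-order near-field limits of the general rogue wave solutions to the Sasa-Satsuma equation are determined. The supremum of the amplitude over all waves of order $N$ is $\gamma N+O(\sqrt N)$, where $\gamma$ is an explicit function of the background wavenumber with values between $\sqrt2$ and $3\sqrt6/4$. Thus the law $2N+1$ of the nonlinear Schr\"odinger equation fails at large order. The rescaled limits as $N\to\infty$, with arbitrary internal parameters, form an infinite-dimensional family of global solutions, in one-to-one correspondence with a class of entire projection-valued functions. Up to a constant phase, the highest waves have a single limit profile, which is real.
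\end{abstract}

\section{Introduction}

The Sasa-Satsuma (SS) equation \cite{SS} adds third-order dispersion, self-steepening and a nonlinear frequency shift to the nonlinear Schr\"odinger (NLS) equation, in proportions that preserve integrability. After a change of variables it reads
\begin{equation}\label{SS}
u_t=u_{xxx}-6c|u|^2u_x-3cu(|u|^2)_x,\qquad c\in\R .
\end{equation}
Its Lax pair is of size $3\times3$. It is not Galilean invariant, so the wavenumber $\kappa$ of a plane wave background cannot be removed.

Rogue waves are large disturbances of a background that are localized in both space and time. Once a hierarchy of them is known, one asks how high its members can be and what they look like when the order is large. For the NLS equation, the fundamental wave of order $N$ has height $2N+1$ \cite{WYWH}. Bilman, Ling and Miller \cite{BLM} proved that after rescaling it converges to a rogue wave of infinite order, which is governed by the Painlev\'e-III hierarchy. A finite-dimensional family of such limits is studied in \cite{BM,Spec}, and random extremal multi-solitons lead to Painlev\'e-III and Painlev\'e-V profiles \cite{GMM}. Near-field limits are also known for particular sequences of rational solutions of the complex modified KdV equation \cite{WZY} and for multiple-pole solitons of the coupled NLS equation \cite{LZ}. Maximal amplitudes have been studied for vector rogue waves at a root of maximal multiplicity \cite{ZLY} and for finite-gap solutions of scalar equations \cite{BT,Wr}.

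For the SS equation, first-order rogue waves are due to Bandelow and Akhmediev \cite{BA} and to Chen \cite{Chen}, and higher orders were treated in \cite{Ling,FSZW}. Wu, Zhang, Shi and Feng \cite{WZSF} constructed the general waves of every finite order $N$ as ratios of $2N\times2N$ determinants. Rational solutions at the critical wavenumber were analysed by Yang and Yang \cite{YY}. To our knowledge, neither the growth rate of the height nor any infinite-order limit has been determined for these waves.

The purpose of this paper is to find the sharp growth rate and to extend the family of \cite{WZSF} to $N=\infty$, by describing all of its near-field limits. There are two obstacles. First, adding up the contributions of the Darboux steps, which is sharp for the NLS equation, gives a bound that is asymptotically twice too large. Second, the internal parameters may depend on $N$ in any way, so there is no fixed Riemann-Hilbert problem in which to pass to the limit. Both are overcome by an estimate for a spectral projection that is uniform in the parameters (Proposition \ref{key}). It comes from a positivity property of the three-sheeted spectral curve, which is a consequence of the SS symmetry.

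The other tools are classical: Darboux factors in loop group form \cite{TU}, the interpolation proof of Bernstein's inequality \cite[Chapter 11]{Boas}, and the Beurling-Lax theorem \cite{Lax}. Reading the height from the Darboux matrix at one point follows \cite{BLM}. Describing the closure of a family of explicit solutions by a class of analytic functions goes back to Marchenko's work on reflectionless potentials \cite{Mar}.

The paper is organized as follows. Section \ref{results} states the results. Section \ref{spectral} develops the spectral description of the waves and proves the uniform estimate. The three theorems are proved in Sections \ref{proof1}--\ref{proof3}, and Section \ref{concl} concludes.

\section{Heights and infinite-order limits of rogue wave solutions}\label{results}

The waves of \cite{WZSF} exist when $c<0$ and $c+4\kappa^2>0$. By scaling $x,t$ and, if necessary, conjugating $u$, we may take
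\[
c=-1,\qquad \kappa>1/2 .
\]
In the general case, $\kappa$ is to be replaced by $|\kappa|/\sqrt{|c|}$. We write $*$ for entrywise complex conjugation, $\dagger$ for the adjoint, and $f^\sharp(z)=f(z^*)^*$. A scalar or matrix function of a spectral variable is called \emph{real} if $f^\sharp=f$. The open right half-plane is denoted by $\HH$.

We first recall the solutions. Put $a=\ii\kappa$ and
\[
F(p)=p+\frac1{p-a}+\frac1{p+a},\qquad \vartheta(p)=p(x+6t)+p^3t,\qquad \theta=\kappa(x+6t)-\kappa^3t .
\]
Let $\xi$ be the zero of $F'$ in the first quadrant, so that $\xi^2=1-\kappa^2+\ii\sqrt{4\kappa^2-1}$. Define a local coordinate $w$ at $\xi$ by $F(p)=F(\xi)\cosh w$. The internal parameters $a_n\in\C$ enter through
\[
\lambda=\exp\sum_{n\ge1}a_nw^n .
\]
For $1\le j\le N$, let $\ell_{2j-1}[h]$ be the coefficient of $w^{2j-1}$ in $\lambda h$, and let $\ell_{2j}[h]=\ell_{2j-1}[h^\sharp]^*$. By \cite[Theorem 2.2]{WZSF}, equation \eqref{SS} is solved by
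\begin{equation}\label{rw}
u=\frac{\tau_1}{\tau_0}e^{\ii\theta},\qquad
\tau_k=\det_{1\le i,j\le2N}\left(\ell_i\,\ell_j'\left[\frac{e^{\vartheta(p)+\vartheta(p')}}{p+p'}\left(-\frac{p-a}{p'+a}\right)^k\right]\right),
\end{equation}
where $\ell_i$ acts on $p$ and $\ell_j'$ on $p'$. A constant factor in $\lambda$ does not change $u$, so $\lambda$ may be any function that is analytic and nonzero at $\xi$.

Let $\mathcal R_N$ be the set of all solutions \eqref{rw}, multiplied by arbitrary constants of modulus one. This set is invariant under translations of $(x,t)$, since these only change $\lambda$ and the constant phase. The height of order $N$ is
\[
H_N(\kappa)=\sup\{|u(x,t)|:\ u\in\mathcal R_N,\ (x,t)\in\R^2\}.
\]

\begin{theorem}\label{thm1}
For every $\kappa>1/2$,
\begin{equation}\label{height}
H_N(\kappa)=\gamma N+O(\sqrt N),\qquad
\gamma=\frac{\re F(\xi)}{\sqrt2}=\left(\frac{2\kappa(\kappa^2+2)^{3/2}+1+10\kappa^2-2\kappa^4}{8\kappa^2}\right)^{1/2}.
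\end{equation}
The parameters given by the $N$-independent function
\begin{equation}\label{best}
\lambda(p)=\frac{p^2+\kappa^2}{(p+\xi)(p+\xi^*)}\;2^{-\frac1\pi\arctan\frac p{2\kappa}}
\end{equation}
yield $|u(0,0)|=\gamma N+O(\sqrt N)$. For fixed $N$, on the other hand, $H_N(\kappa)\to2N+1$ as $\kappa\to\infty$.
\end{theorem}

\begin{remark}
With $y=\kappa^{-2}$ we have $2\gamma^2=5/2+y/4+[(1+2y)^{3/2}-1]/(2y)$, which increases with $y$ by convexity. Hence $\gamma$ decreases from $3\sqrt6/4\approx1.84$ to $\sqrt2$ as $\kappa$ runs over $(1/2,\infty)$. In particular, the NLS limit and the large-order limit do not commute:
\[
\lim_{N\to\infty}\lim_{\kappa\to\infty}\frac{H_N}{N}=2,\qquad \lim_{\kappa\to\infty}\lim_{N\to\infty}\frac{H_N}{N}=\sqrt2 .
\]
\end{remark}

Next we describe the limits. Rows and columns of $3\times3$ matrices are numbered $0,1,2$, the standard basis is $e_0,e_1,e_2$, and $E=\diag(1,0,0)$. Let $\mathcal P$ be the set of real entire $3\times3$ matrix functions $P(S)$ such that
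\begin{equation}\label{classP}
P(0)=E,\qquad \|P(S)\|\le e^{|\re S|},\qquad P(S)\text{ is a rank-one orthogonal projection for }S\in\ii\R .
\end{equation}
Let $\mathcal B$ be the Banach algebra of series $P=\sum_{k\ge0}P_kS^k$ with $\sum\|P_k\|<\infty$. Writing $(\cdot)_>$ for the part of a series with positive powers of $S$, we consider the system
\begin{equation}\label{flow}
\partial_XP=[P,(S^{-1}P)_>],\qquad \partial_TP=[P,(S^{-3}P)_>].
\end{equation}
For $u_N\in\mathcal R_N$, the near-field rescaling is
\[
U_N(X,T)=\mu^{-1}u_N(X/\mu,\,T/\mu^3),\qquad \mu=2N\re F(\xi)=2\sqrt2\,\gamma N .
\]
Convergence of $U_N$ always means locally uniform convergence on $\R^2$, together with all derivatives.

\begin{theorem}\label{thm2}
Let $\kappa>1/2$.
\begin{enumerate}
\item[(i)] For every $P\in\mathcal P$, the system \eqref{flow} has a unique $\mathcal B$-valued solution on $\R^2$ that equals $P$ at the origin. It takes values in $\mathcal P$, and
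\begin{equation}\label{uP}
u_P(X,T)=\frac{(P_1)_{10}+\ii(P_1)_{20}}{\sqrt2}
\end{equation}
is a real-analytic solution of \eqref{SS} with $|u_P|\le1/(2\sqrt2)$. The map $P\mapsto u_P$ is injective.
\item[(ii)] Let $u_N\in\mathcal R_N$ be arbitrary. Every subsequence of $(U_N)$ has a further subsequence that converges to some $u_P$ with $P\in\mathcal P$.
\item[(iii)] Conversely, for every $P\in\mathcal P$ there are $u_N\in\mathcal R_N$ such that $U_N\to u_P$.
\end{enumerate}
\end{theorem}

\begin{remark}
The solutions $u_P$ are therefore exactly the rogue waves of infinite order generated by \eqref{rw}, and the family does not depend on $\kappa$. It is infinite-dimensional. For example, $\mathcal P$ contains $YEY^{-1}$ for every finite product $Y=\prod_k\exp(-s_kS\pi_k)$, where the $\pi_k$ are real orthogonal projections, $s_k>0$ and $\sum s_k\le1$.
\end{remark}

Finally, only one member of the family is selected by the highest waves. Let
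\begin{equation}\label{Pstar}
P_\star(S)=n(S)\,n(-S)^T,\qquad n(S)=\left(\cosh\tfrac S2,\ \sinh\tfrac S2,\ 0\right)^T,\qquad u_\star=u_{P_\star}.
\end{equation}

\begin{theorem}\label{thm3}
Let $u_N\in\mathcal R_N$ satisfy $u_N(0,0)/N\to\gamma$. Then $U_N\to u_\star$. The limit is real-valued, and $q=\sqrt2\,u_\star$ solves the modified KdV equation $q_T=q_{XXX}+6q^2q_X$.
\end{theorem}

\begin{remark}
Any sequence of asymptotically highest waves satisfies the hypothesis after a translation and a change of phase. The initial profile of $u_\star$ is a known function. Let $\mathbf P^-(\Lambda;X,T)$ and $\Psi^\pm$ be defined by \cite[Riemann-Hilbert Problem 3]{BLM}, where it is shown that $\Psi^-=-\Psi^+$. Put $Y=\mathbf P^-(4\ii/S;X/8,0)$ for $|S|<4$. Then $Y\diag(1,0)Y^{-1}$ solves the first equation of \eqref{flow}, and at $X=0$ it equals the upper left block of $P_\star$. By uniqueness, $\sqrt2\,u_\star(X,0)=\frac18\Psi^+(X/8,0)$, which is the Painlev\'e-III profile of \cite{BLM}.
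\end{remark}

\section{Spectral description of rogue wave solutions}\label{spectral}

In this section we attach a spectral projection to each wave and estimate it. Constants $C$ may depend on $\kappa$, but not on $N$, $\lambda$ or $(x,t)$. We write $H^2$ for the Hardy space of $\HH$, with values in rows or columns according to the context. We shall often use the reflection principle in the following form. Suppose that $B^{\pm1}$ are bounded and analytic on one side of a segment of $\ii\R$, and that the boundary values of $B$ are unitary. Then $(B(-z^*)^\dagger)^{-1}$ continues $B$ analytically across the segment.

Let
\[
\varphi(p)=\left(1,\ \frac{\sqrt2\,p}{p^2+\kappa^2},\ \frac{-\sqrt2\,\kappa}{p^2+\kappa^2}\right)^T,\qquad \nu=\frac{(0,1,\ii)^T}{\sqrt2},\qquad \Phi(p)=G\varphi(p)e^{\vartheta(p)},
\]
where $G$ is the rotation by the angle $\theta$ in the $(e_1,e_2)$-plane. Direct computation gives
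\begin{equation}\label{kernel}
\varphi(p')^T\varphi(p)=\frac{F(p)+F(p')}{p+p'} .
\end{equation}
Taking $p'=p^*$, we see that $\re F(p)$ has the sign of $\re p$. If $p_0,p_+,p_-$ are the roots of $F(p)=z$ and are distinct, then \eqref{kernel} also gives
\begin{equation}\label{biorth}
\varphi(-p_j)^T\varphi(p_k)=\delta_{jk}F'(p_j).
\end{equation}
Hence, with
\[
R_0(p)=\frac{G\varphi(p)\varphi(-p)^TG^T}{F'(p)},
\]
the matrices $R_0(p_j)$ are complementary rank-one projections, orthogonal for imaginary $z$. The function $R_0$ is regular at $\infty$ and $\pm a$, with $R_0(\infty)=E$ and $R_0(a)=\nu\nu^\dagger$.

The critical values of $F$ are $\pm\zeta$ and $\pm\zeta^*$, where $\zeta=F(\xi)$. Each has one double and one simple preimage. With $\delta=\sqrt{4\kappa^2-1}$ one finds $\zeta^2=(3+\ii\delta)^3/(4(1+\ii\delta))$, so that
\[
|\zeta|^2=\frac{(\kappa^2+2)^{3/2}}{\kappa},\qquad \zeta^2=\frac{1+10\kappa^2-2\kappa^4+\ii\delta^3}{2\kappa^2}.
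\]
Thus $\zeta$ lies in the open first quadrant, and $\alpha=\re\zeta$ equals $\sqrt2\gamma$, with $\gamma$ given by the radical in \eqref{height}. For $|z|>|\zeta|$ the roots are single-valued, and we label them so that $p_0\sim z$ and $p_\pm\to\pm a$ at infinity. We also note that
\begin{equation}\label{trace}
\sum_j\frac{f(p_j)}{F'(p_j)}=\frac1{2\pi\ii}\oint\frac{f(p)\,dp}{F(p)-z}
\end{equation}
is analytic in $z$ wherever $f$ is analytic near the three roots, even at a critical value.

Call a row $v(z)$, analytic near $\zeta$ and $\zeta^*$, \emph{admissible} if $\ell_i[v(F)\Phi]=0$ for all $i$. Put $b(z)=(z-\zeta)/(z+\zeta^*)$.

\begin{proposition}\label{darboux}
There is a unique rational matrix $\Theta(z)=I+\Theta_1/z+\cdots$ with the following properties. It is analytic in $\HH$ and unitary on $\ii\R$, its determinant is $(bb^\sharp)^N$, and a row $v$ is admissible if and only if $v\Theta^{-1}$ is analytic at $\zeta$ and $\zeta^*$. This matrix is real and depends smoothly on $(x,t)$. Moreover $\tau_0\ne0$, and the solution \eqref{rw} is
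\begin{equation}\label{uTheta}
u=e^{\ii\theta}+e_0^T\Theta_1\nu .
\end{equation}
\end{proposition}

\begin{proof}
Near $\xi$, write $\lambda\Phi=\tilde y(z)+w\,y(z)$, where $z=F(p)$ and the columns $\tilde y,y$ are analytic at $\zeta$. We have $y(\zeta)\neq0$ because $\varphi(\xi)$ and $\varphi'(\xi)$ are linearly independent. Admissibility means that $vy$ vanishes to order $N$ at $\zeta$ and that $vy^\sharp$ vanishes to order $N$ at $\zeta^*$.

Let $\pi$ be the orthogonal projection onto $y(\zeta)$, and put $B=I+(b-1)\pi$. Then $vy$ vanishes at $\zeta$ exactly when $vB^{-1}$ is analytic there. The column $By/(z-\zeta)$ is again analytic and nonzero at $\zeta$, so the step can be repeated. After $N$ steps we obtain a product $\Theta'$ of such factors, with projections $\pi_k'$. Treating $\Theta'y^\sharp$ at $\zeta^*$ in the same way gives a product $\Theta''$, with projections $\pi''_k$. Then $\Theta=\Theta''\Theta'$ has the required properties, and
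\begin{equation}\label{Theta1}
\Theta_1=-2\alpha\sum_{k=1}^N(\pi_k'+\pi_k'').
\end{equation}
The ratio of two matrices with these properties is analytic and invertible in $\HH$ and unitary on $\ii\R$, so it equals $I$ by reflection and Liouville's theorem. Since $\Theta^\sharp$ also has these properties, $\Theta$ is real.

The admissible rows in $H^2$ form the subspace $H^2\Theta$, of codimension $2N$. By Cauchy's formula, the functionals $v\mapsto\ell_i[v(F)\Phi]$ are represented by the rows
\[
k_j(z)=\ell_j\left[\Phi^T/(z+F)\right],
\]
up to a common factor and the exchange of the indices $2j-1$ and $2j$. By \eqref{kernel}, the symmetric matrix $m_{ij}=\ell_i[k_j(F)\Phi]$ is the one that defines $\tau_0$. Up to that exchange it is a Gram matrix of independent vectors, so $\tau_0\ne0$.

The rows of $\Theta-I$ lie in $H^2$ and are orthogonal to $H^2\Theta$, so they are combinations of the $k_j$. The conditions $\ell_i[\Theta(F)\Phi]=0$ now give
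\[
\Theta=I-\sum_{i,j}\ell_i[\Phi]\,(m^{-1})_{ij}\,k_j ,
\]
which is smooth in $(x,t)$. We have $e_0^T\Phi=e^\vartheta$ and $\Phi^T\nu=e^{\ii\theta}e^\vartheta/(p+a)$. Also, the matrix that defines $\tau_1$ is $m_{ij}-\ell_i[e^\vartheta]\,\ell_j[e^\vartheta/(p+a)]$. The formula for the determinant of a rank-one perturbation yields \eqref{uTheta}.
\end{proof}

By \eqref{Theta1}, the real matrix $-\Theta_1$ is positive semidefinite with trace $4\alpha N$. This gives the elementary bound $H_N\le1+2\gamma N$, and it remains to treat large $N$. We define
\[
R(p)=\Theta(F(p))\,R_0(p)\,\Theta(F(p))^{-1},\qquad P(S)=R(p_0(\mu/S)).
\]
When $u$ is multiplied by a constant phase, we conjugate $R$ and $P$ by the corresponding rotation about $e_0$. The function $R$ is real and rational, and its values on $\ii\R$ are rank-one orthogonal projections. It satisfies $R(-p)=R(p)^T$ and $\sum_jR(p_j)=I$.

\begin{proposition}\label{proj}
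The only poles of $R$ in $\HH$ are at $\xi$ and $\xi^*$, and their order is at most $2N+1$. The function $P$ solves \eqref{flow} in the variables $X=\mu x$, $T=\mu^3t$, and the right-hand side of \eqref{uP} equals $u/\mu$.
\end{proposition}

\begin{proof}
The poles of $\Theta^{-1}$ have order at most $N$, and $F-\zeta$ has a double zero at $\xi$. This gives the bound $2N+1$. Now let $p$ be near the simple preimage of $\zeta$, where $z=F(p)$ is a local coordinate. By \eqref{biorth}, the row $\varphi(-p)^TG^T$ annihilates $\Phi$ at the other two roots, and so it annihilates $y(z)$. Its product with $\Theta^{-1}$ is therefore analytic at $\zeta$, and $R$ has no pole at that preimage. The same holds for $\zeta^*$ by reality.

Next, $\Phi_x=V_1(F)\Phi$ and $\Phi_t=V_3(F)\Phi$, where
\[
V_1=G_xG^{-1}+\sum_jp_jR_0(p_j),\qquad V_3=G_tG^{-1}+\sum_j(p_j^3+6p_j)R_0(p_j).
\]
By \eqref{trace}, these are polynomials in $z$. At infinity $p_0=z+O(1/z)$ and $p_0^3+6p_0=z^3+O(1/z)$. Since $G\nu=e^{-\ii\theta}\nu$, the terms $j=\pm$ cancel the terms with $G$ up to $O(1/z)$. Hence $V_k=z^kR_0(p_0)+O(1/z)$ for $k=1,3$.

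Let $\partial_1=\partial_x$ and $\partial_3=\partial_t$. Differentiating $\ell_i[\Theta(F)\Phi]=0$ shows that the rows of $\partial_k\Theta+\Theta V_k$ are admissible. So $\tilde V_k=(\partial_k\Theta+\Theta V_k)\Theta^{-1}$ is analytic in $\HH$. It is skew-Hermitian on $\ii\R$, hence a polynomial, and it equals $z^kR(p_0)+O(1/z)$. Thus $\tilde V_k$ is the polynomial part of $z^kR(p_0)$. From $\partial_kR_0=[V_k,R_0]$ we get $\partial_kR=[\tilde V_k,R]$, which is \eqref{flow}.

Finally, the coefficient of $1/z$ in $R(p_0)$ is that in $R_0(p_0)$ plus $[\Theta_1,E]$. It is off-diagonal and antisymmetric because $R^2=R$ and $R(-p)=R(p)^T$. Comparing its first row with \eqref{uTheta}, we obtain
\begin{equation}\label{P1}
P_1=\frac1\mu\begin{pmatrix}0&-q^T\\ q&0\end{pmatrix},\qquad q=\sqrt2\,(\re u,\im u)^T .\qedhere
\end{equation}
\end{proof}

The next estimate is the main step. The determinant $(bb^\sharp)^N$ behaves like $e^{-2\mu/z}$, but the projections grow with only half of this exponent. Put $L=4|\zeta|\sqrt N$. Expanding the logarithm gives
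\begin{equation}\label{logb}
\left(N+\tfrac12\right)\log b=-\frac\mu z+O(1),\qquad N\log b=-\frac\mu z+O(1)\qquad (|z|\ge L/2),
\end{equation}
and the same holds for $b^\sharp$.

\begin{proposition}\label{key}
For all $N$, $\lambda$ and $(x,t)$,
\[
\|R(p_j(z))\|\le Ce^{|\re(\mu/z)|}\qquad(|z|\ge L,\ j=0,\pm).
\]
In particular, $P$ is analytic and $\|P(S)\|\le Ce^{|\re S|}$ for $|S|\le\alpha\sqrt N/(2|\zeta|)$.
\end{proposition}

\begin{proof}
Let $r$ be an entry of $R-I/3$. Then $r$ is real, $|r|\le1$ on $\ii\R$, and $\sum_jr(p_j)=0$. Let $\mathcal Q$ be the first quadrant of the $z$-plane. It contains just one critical value, $\zeta$. So one root $p^{(1)}(z)$ is analytic in the closure of $\mathcal Q$, and the other two, $p^{(2)}$ and $p^{(3)}$, are exchanged around $\zeta$.

For $z>0$ exactly one root is real, because $F'>0$ on $\R$. This root is not $p^{(1)}$. Otherwise reflection in both axes would extend $p^{(1)}$ to a nonconstant entire function that omits $\pm a$, which is impossible. So for $z>0$ we may take $p^{(2)}=(p^{(1)})^*$ and $p^{(3)}$ real. Put
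\[
\rho=r(p^{(1)}),\qquad d=r(p^{(2)})-r(p^{(3)}).
\]
For $z>0$, write $\rho=\rho_1+\ii\rho_2$. Then $r(p^{(2)})=\rho^*$ and $r(p^{(3)})=-2\rho_1$, so $d=3\rho_1-\ii\rho_2$. Therefore
\begin{equation}\label{pos}
\re(\rho d)=3\rho_1^2+\rho_2^2\ge\tfrac14\left(|\rho|^2+|d|^2\right)\qquad(z>0).
\end{equation}

Now define
\[
f=\rho\,(b^\sharp)^{N+1/2},\qquad g=d\,b^{N+1/2},
\]
with both powers equal to $1$ at $+\infty$ and continued along the positive axis. By Proposition \ref{proj}, $\rho$ is analytic in $\mathcal Q$ and $d=O(|z-\zeta|^{-N-1/2})$. Both $d$ and $b^{N+1/2}$ change sign around $\zeta$. Hence $f$ and $g$ are single-valued, analytic and bounded in $\mathcal Q$. On the imaginary half-axis, $|f|\le1$ and $|g|\le2$. On the positive axis the two powers are complex conjugates, so \eqref{pos} holds with $f,g$ in place of $\rho,d$. Cauchy's theorem gives, for every $\varrho>0$,
\begin{equation}\label{L2}
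\int_0^\infty\left(|f|^2+|g|^2\right)\frac{\varrho\,ds}{(s+\varrho)^2}\le4\re\int_0^{\infty}\frac{fg\,\varrho\,ds}{(s+\varrho)^2}=4\re\int_0^{\ii\infty}\frac{fg\,\varrho\,dz}{(z+\varrho)^2}\le4\pi .
\end{equation}

Seen from $z=\varrho e^{\ii\phi}\in\mathcal Q$, the harmonic measure of $\mathcal Q$ has density
\[
\frac{2s\im z^2}{\pi|s^2-z^2|^2}\le\frac{C\varrho}{\phi\,(s+\varrho)^2}
\]
on the positive axis. Since $|f|^2+|g|^2$ is bounded and subharmonic, \eqref{L2} implies $|f(z)|^2+|g(z)|^2\le C/\phi$. Each of the three values of $r$ is at most $|\rho|+|d|$ in modulus. By \eqref{logb} and the reality of $r$, it follows that
\[
\left|r(p_j(z))\,e^{-\mu/z}\right|\le C|\arg z|^{-1/2}\qquad(z\in\HH,\ |z|\ge L/2).
\]
This proves the claim for $\pi/4\le|\arg z|\le\pi/2$. For $|\arg z|<\pi/4$ and $|z|\ge L$, average the analytic function $r(p_j)e^{-\mu/z}$ over the disc of radius $|z|/2$ about $z$. The mean of $|\arg z|^{-1/2}$ over such a disc is uniformly bounded. The estimate in the left half-plane follows from $R(-p)=R(p)^T$.
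\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

We begin with the upper bound. Fix $(x,t)$, and change the constant phase so that $u(x,t)\ge0$. Let $\psi(S)=P(S)_{10}-P(S)_{01}$. By \eqref{P1}, $\psi(0)=0$ and $\psi'(0)=2\sqrt2\,u/\mu$. For imaginary $S$ we have $P=vv^\dagger$ with $|v|=1$, so
\begin{equation}\label{psi}
\psi=2\ii\im(v_1v_0^*),\qquad |\psi|\le1 .
\end{equation}
Let $S_k=\ii\pi(k+\frac12)$, and integrate $\psi(S)/(S^2\cosh S)$ over the circle $|S|=\pi m$, where $m$ is a positive integer. On this circle $|\cosh S|\ge C^{-1}e^{|\re S|}$. If the circle lies in the disc of Proposition \ref{key}, the residue theorem gives
\begin{equation}\label{riesz}
\psi'(0)=\sum_{|S_k|<\pi m}\frac{\psi(S_k)}{|S_k|^2\sinh S_k}+O(1/m).
\end{equation}
Here $|\sinh S_k|=1$ and $\sum_{k\in\mathbb Z}|S_k|^{-2}=1$. Taking $m$ of order $\sqrt N$, we get $\psi'(0)\le1+CN^{-1/2}$, that is, $|u|\le\gamma N+C\sqrt N$.

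The lower bound is a special case of a construction that will also be used for Theorem \ref{thm2}. Let $\mathcal L$ be the set of real entire $3\times3$ matrix functions $\Lambda(S)$, unitary on $\ii\R$, such that
\[
\Lambda(0)=I,\qquad \det\Lambda=e^{-2S},\qquad \Lambda\text{ and }e^{-S}\Lambda^{-1}\text{ are bounded in }\HH .
\]
Let $\Gamma$ be the unitary matrix with columns $e_0,\nu,\nu^*$.

\begin{proposition}\label{realize}
Let $\Lambda\in\mathcal L$. Suppose that there is a real entire row $g$ such that $g\Lambda^{-1}$ is bounded in $\HH$, and the entries $\omega_0,\omega_+,\omega_-$ of $g\Gamma$ are bounded and bounded away from zero in $\HH$. Then there are $u_N\in\mathcal R_N$ whose projections at $x=t=0$ satisfy
\[
P^{(N)}(S)=\Lambda(S)E\Lambda(S)^{-1}+O(N^{-1/2}),
\]
uniformly for $S$ in compact sets.
\end{proposition}

\begin{proof}
Throughout, $x=t=0$, $S=\mu/z$ and $\mathcal D=\{z\in\HH:|z|>L\}$. The word \emph{uniformly} refers to $N$. Let
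\[
\chi(p)=\frac{(p+\xi)(p+\xi^*)}{p^2+\kappa^2},\qquad\text{so that}\qquad \chi(p)\chi(-p)=F'(p).
\]
The only poles of $\varphi/\chi$ are $-\xi$ and $-\xi^*$. For $|z|>|\zeta|$, let $W(z)$ have the columns $\varphi(p_j)/\chi(p_j)$, $j=0,+,-$. By \eqref{biorth}, the rows of $W^{-1}$ are $\varphi(-p_j)^T/\chi(-p_j)$. Hence $W$ is unitary on $\ii\R$, and $W^{\pm1}$ are uniformly bounded for $|z|\ge L$. Also $W(\infty)=\Gamma\diag(1,d_0,d_0^*)$ with $|d_0|=1$.

\emph{Step 1: a reference wave.} Let $\hat\Theta$ and $\hat R$ correspond to $\lambda=1/\chi$, and put $h(p)=\hat\Theta(F(p))\varphi(p)/\chi(p)$. Then $h$ is bounded in $\HH$ and $\hat R(p)=h(p)h(-p)^T$. Consider the real rational row
\[
v(z)=\sum_jh(-p_j)^T=\tilde v(z)\hat\Theta(z)^{-1},\qquad \tilde v(z)=\sum_j\frac{\chi(p_j)\varphi(-p_j)^T}{F'(p_j)} .
\]
The first expression shows that $v$ is bounded for $\re z\le0$. By \eqref{trace}, $\tilde v$ is analytic in $\HH$, and \eqref{biorth} gives $\tilde v(F)\varphi/\chi=1$. So $\tilde v$ is admissible, and $v$ has no poles in $\HH$ either. Therefore $v$ is a constant real row, with
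\[
v\,h(p)=1,\qquad vv^T=3,\qquad h(-p)^T=v\hat R(p).
\]

The matrix $M=\hat\Theta W$ has the columns $h(p_j)$, and $M^{-1}$ has the rows $h(-p_j)^T$. By Proposition \ref{key}, $\|M^{-1}\|\le C|e^S|$ in $\mathcal D$. Choose a real orthogonal matrix $O$ with first row $v/\sqrt3$, and put
\[
\Delta=\diag(1,e^{-S},e^{-S}),\qquad A=\Delta^{-1}OM .
\]
The first row of $A$ is $(1,1,1)/\sqrt3$. The first column of $A^{-1}=M^{-1}O^T\Delta$ is $(1,1,1)^T/\sqrt3$, and its other columns are uniformly bounded in $\mathcal D$. By \eqref{logb}, $|\det A|=|e^{2S}(bb^\sharp)^N\det W|$ is uniformly bounded above and below there. Hence $A^{\pm1}$ are uniformly bounded in $\mathcal D$.

\emph{Step 2: the choice of parameters.} Let $\omega(p)$ be real and analytic in $\HH$, with $\omega^{\pm1}$ uniformly bounded, and with boundary values such that
\begin{equation}\label{weight}
|\omega(p_j(z))|=|\omega_j(\mu/z)|\qquad(z\in\ii\R,\ |z|>L,\ j=0,\pm).
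\end{equation}
Such a function exists. Take the outer function with these moduli on the three disjoint arcs and with modulus $1$ on the rest of the axis. It can be chosen real because $\omega_0^\sharp=\omega_0$ and $\omega_+^\sharp=\omega_-$.

Let $\Theta$ correspond to $\lambda=1/(\chi\omega)$, and put $K(z)=\sum_j\omega(p_j)R_0(p_j)$. By \eqref{trace}, $K^{\pm1}$ are analytic and bounded in $\HH$, and $K(F)\varphi=\omega\varphi$. So a row is admissible for $1/(\chi\omega)$ exactly when its product with $K^{-1}$ is admissible for $1/\chi$. It follows that
\[
J=\Theta K^{-1}\hat\Theta^{-1}
\]
and its inverse are analytic and bounded in $\HH$. On $\ii\R$ their norms are at most $\sup\max(|\omega|,|\omega|^{-1})$. By the maximum principle, $J^{\pm1}$ are uniformly bounded in $\HH$. Moreover,
\[
\Theta W=JM\diag(\omega(p_j))=JO^T\Delta A\,\Omega D,\qquad \Omega=\diag(\omega_j(S)),
\]
where $D$ is diagonal and $D^{\pm1}$ are uniformly bounded in $\mathcal D$. By \eqref{weight}, $D$ is unitary on the part of $\partial\mathcal D$ that lies on $\ii\R$.

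\emph{Step 3: comparison with $\Lambda$.} Define
\[
Z=\Theta WD^{-1}\Gamma^{-1}\Lambda^{-1}=JO^T\left(\Delta A\,\Omega\,\Gamma^{-1}\right)\Lambda^{-1}.
\]
The first row of the matrix in parentheses is $g/\sqrt3$, and its other rows are $e^{-S}$ times uniformly bounded rows. By the hypotheses on $\Lambda$, the matrix $Z$ is uniformly bounded in $\mathcal D$. Since $\det\Delta=\det\Lambda$, so is $Z^{-1}$. The first expression shows that $Z$ is unitary on the imaginary part of $\partial\mathcal D$.

By reflection in the variable $1/z$, both $Z$ and $D$ extend analytically to $|z|>L$, including infinity, with uniform bounds. Cauchy's estimate gives
\[
Z=Z(\infty)+O(L/|z|)=Z(\infty)+O(|S|N^{-1/2}).
\]
The reality of $\omega$ and $g$ gives $D(\infty)=\diag(\pm1,d_1,d_1^*)$ with $|d_1|=1$. Hence $Z(\infty)=W(\infty)D(\infty)^{-1}\Gamma^{-1}$ is, up to sign, a rotation about $e_0$. Finally, $D$ and $\Gamma$ commute with $E$, so
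\[
P^{(N)}=\Theta WEW^{-1}\Theta^{-1}=Z\Lambda E\Lambda^{-1}Z^{-1}.
\]
The rotation $\pm Z(\infty)$ is removed by changing the constant phase of $u_N$.
\end{proof}

Now take
\[
g=(\sqrt2,\sqrt2,0),\qquad \Lambda=\exp\left(-S\left(I-\tfrac14g^Tg\right)\right).
\]
Then $\Lambda\in\mathcal L$, $g\Lambda^{-1}=g$, $g\Gamma=(\sqrt2,1,1)$ and $\Lambda E\Lambda^{-1}=P_\star$. Since $P_\star'(0)_{10}=1/2$, Proposition \ref{realize} and \eqref{P1} give
\[
|u_N(0,0)|=\frac\mu{2\sqrt2}\left(1+O(N^{-1/2})\right)=\gamma N+O(\sqrt N).
\]
On $\ii\R$, the function $\omega(p)=2^{\frac1\pi\arctan\frac p{2\kappa}}$ has modulus $\sqrt2$ for $|p|>2\kappa$ and modulus $1$ for $|p|<2\kappa$. It therefore satisfies \eqref{weight} for large $N$, and it leads to \eqref{best}.

It remains to let $\kappa\to\infty$ with $N$ fixed. By translation invariance we may take $x=t=0$. We have $\xi=a+1+o(1)$, $\zeta=a+2+o(1)$ and $\varphi(\xi)\to e_0+\nu$. On the disc $|z-\zeta|\le1$, the unramified root is $p^{(1)}=-a+O(1/\kappa)$. So the row
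\[
\sigma(z)=-(p^{(1)}+a)\,\varphi(-p^{(1)})^T
\]
tends to $\nu^T$ uniformly on this disc. As in Proposition \ref{proj}, $\sigma(\Theta')^{-1}$ is analytic there.

Take any sequence of waves with $\kappa\to\infty$, and pass to a subsequence along which all the projections in \eqref{Theta1} converge. In the variable $z-a$, the limit of $\nu^T(\Theta')^{-1}$ is a rational row without poles, hence constant. Thus $\nu^T\sum\pi_k'\to0$. Near $\zeta^*$ we have $\Theta'\to I$, and the same argument with $\sigma^\sharp$ gives $\nu^\dagger\sum\pi''_k\to0$. By positivity, $\pi_k''\nu\to0$ for each $k$. Since $\alpha\to2$, equations \eqref{uTheta} and \eqref{Theta1} yield
\begin{equation}\label{NLSlimit}
u(0,0)=1-4\sum_{k=1}^Ne_0^T\pi_k'\nu+o(1).
\end{equation}
Each term of the sum has modulus at most $1/2$. Hence $\limsup H_N\le2N+1$.

For the converse, split $\varphi=\varphi^e+w\varphi^o$ and $\lambda=\lambda^e+w\lambda^o$, with coefficients analytic in $z$. Then $y=\lambda^e\varphi^o+\lambda^o\varphi^e$, and $\varphi^e,\varphi^o$ span the kernel of $\sigma$ near $\zeta$. So every analytic column $y$ with $\sigma y=0$ occurs for some $\lambda$, provided that $y(\zeta)$ is not a multiple of $\varphi(\xi)$. For large $\kappa$ we may thus choose
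\[
y=e_0-\nu-\frac{\sigma(e_0-\nu)}{\sigma\nu^*}\,\nu^*,
\]
which tends to $e_0-\nu$ uniformly on the disc. By induction on $k$, every $\pi_k'$ tends to the orthogonal projection onto $e_0-\nu$. Then $e_0^T\pi_k'\nu\to-1/2$, and \eqref{NLSlimit} gives $u(0,0)\to2N+1$. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{proof2}

We first prove (ii). Let $P^{(N)}(S;X,T)$ be the projection of $u_N$. By Proposition \ref{key} and Montel's theorem, every subsequence has a further subsequence along which $P^{(N)}(\cdot;0,0)$ converges locally uniformly in $\C$, and hence in $\mathcal B$. The limit $P$ satisfies $\|P(S)\|\le Ce^{|\re S|}$. The Phragm\'en-Lindel\"of principle improves $C$ to $1$, so $P\in\mathcal P$.

The right-hand sides of \eqref{flow} are continuous quadratic maps on $\mathcal B$. For large $N$, Proposition \ref{key} bounds $P^{(N)}$ in $\mathcal B$, uniformly on $\R^2$. By Gronwall's inequality,
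\[
\|P^{(N)}-P^{(N')}\|_{\mathcal B}(X,T)\le e^{C(|X|+|T|)}\,\|P^{(N)}-P^{(N')}\|_{\mathcal B}(0,0).
\]
So the subsequence converges locally uniformly in $(X,T)$ to a global solution of \eqref{flow} with initial value $P$. Its derivatives converge as well, by the equations. Montel's theorem at each point $(X,T)$ shows that the solution takes values in $\mathcal P$. It is unique and real-analytic because the vector fields are polynomial.

By Proposition \ref{proj}, $U_N\to u_P$ along the subsequence. Each $U_N$ solves \eqref{SS} by scale invariance, so $u_P$ does too. Theorem \ref{thm1} gives $|u_P|\le1/(2\sqrt2)$.

For injectivity, note that $u_P$ determines $P_1$, and that the first equation of \eqref{flow} is equivalent to
\[
[E,P_{k+1}]=\partial_XP_k-[P_1,P_k].
\]
This determines the off-diagonal blocks of $P_{k+1}$, while $P^2=P$ expresses its diagonal blocks through $P_1,\dots,P_k$. So $u_P$ determines all the coefficients $P_k$.

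Let $\mathcal P'$ be the set of all $P\in\mathcal P$ that are limits in $\mathcal B$ of $P^{(N)}(\cdot;0,0)$ for some full sequence $u_N\in\mathcal R_N$. This set is closed in $\mathcal B$. In view of the above, (i) and (iii) will follow once we show that $\mathcal P'=\mathcal P$.

We use the Beurling-Lax theorem \cite{Lax}. It states that a closed subspace of $H^2(\C^n)$ that is invariant under multiplication by bounded analytic scalar functions has the form $BH^2(\C^k)$. Here $B$ is \emph{inner}, that is, bounded and analytic in $\HH$ with isometric boundary values, and it is unique up to a constant unitary factor. The transposed statement applies to rows.

If $B$ is square and inner and $e^{-S}B^{-1}$ is bounded in $\HH$, then $B$ is entire by reflection, and $\det B$ is a constant multiple of $e^{-\beta S}$ for some $\beta\ge0$. We say that a function $f$ is \emph{divisible} by $e^{-\varepsilon S}$ if $e^{\varepsilon S}f$ is bounded in $\HH$. Now fix $P\in\mathcal P$.

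\emph{Step 1: a factorization of $P$.} We show that $P=\Lambda E\Lambda^{-1}$, where $\Lambda\in\mathcal L$ has a row $g$ whose first entry $g_0$ is not divisible by $e^{-\varepsilon S}$ for any $\varepsilon>0$.

Consider the spaces of columns
\[
\mathcal N_1=\{h\in H^2:P^Th=h\},\qquad \mathcal N_2=\{h\in H^2:P^Th=0\}.
\]
They are closed and invariant, and they contain $e^{-S}P^TH^2$ and $e^{-S}(I-P^T)H^2$, respectively. Hence $\mathcal N_k=B_kH^2(\C^k)$ for $k=1,2$. The matrix $B=(B_1,B_2)$ is square and inner, $P^T=BEB^{-1}$, and $e^{-S}B^{-1}$ is bounded in $\HH$. So $B$ is entire. As $B(0)$ commutes with $E$, we may normalize $B(0)=I$. Then $B$ is real by uniqueness, and $\det B=e^{-\beta S}$.

The $2\times2$ minors of $B_2$ have no common divisor $e^{-\varepsilon S}$. To see this, write the closure of the set of rows $vB_2$, $v\in H^2$, as $H^2B_3$, with $B_3$ a $2\times2$ inner function. Then $B_2B_3^{-1}$ is bounded in $\HH$, so $B_2B_3^{-1}H^2\subset\mathcal N_2=B_2H^2$. This forces $B_3$ to be constant, and so the rows $vB_2$ are dense in $H^2(\C^2)$. Suppose all the minors were divisible by $e^{-\varepsilon S}$. By the Cauchy-Binet formula and continuity, the determinant of any two rows of $H^2(\C^2)$ would then lie in $e^{-\varepsilon S}H^1$, which is false.

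Up to sign, these minors form the first row of $e^{-\beta S}B^{-1}$. Since $e^{-S}B^{-1}$ is bounded, it follows that $\beta\le1$. Put
\[
\tilde B=\left(e^{-(1-\beta)S}B_1,\ B_2\right),\qquad \Lambda=e^{-S}(\tilde B^{-1})^T .
\]
As $\det\tilde B=e^{-S}$, the matrix $\Lambda$ is the cofactor matrix of $\tilde B$. Thus $\Lambda\in\mathcal L$ and $\Lambda E\Lambda^{-1}=P$. The first column of $\Lambda$ consists of the minors of $B_2$, up to sign, so one of its rows has the required property.

\emph{Step 2: approximation by matrices covered by Proposition \ref{realize}.} Let $f_0,f_+,f_-$ be the entries of $(1+S)^{-2}g\Gamma$, and let $\varepsilon>0$. In some half-plane $\re S\ge s_0$, the functions $\log(1+f_j/\varepsilon)$ are analytic and $O(|S|^{-2})$. They are therefore the Laplace transforms of continuous functions $k_j(s)=O(e^{s_0s})$ on $[0,\infty)$. Put
\[
\omega_j(S)=\varepsilon\exp\int_0^1k_j(s)e^{-sS}\,ds,\qquad g_\varepsilon=(\omega_0,\omega_+,\omega_-)\Gamma^{-1}.
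\]
The $\omega_j$ are entire, and they are bounded and bounded away from zero in $\HH$. The row $g_\varepsilon$ is real. For $\re S\ge s_0+1$, the omitted part of the Laplace integral is $O(e^{-\re S})$. Hence $\omega_j-\varepsilon-f_j$ is divisible by $e^{-S}$, that is,
\begin{equation}\label{cong}
g_\varepsilon-(1+S)^{-2}g-\varepsilon(1,\sqrt2,0)\quad\text{is divisible by }e^{-S}.
\end{equation}

Let $Y_\varepsilon$ be the matrix with rows $g_\varepsilon$, $e^{-S}e_1^T$ and $e^{-S}e_2^T$. Then $\det Y_\varepsilon=\omega_0e^{-2S}$, and $e^{-S}Y_\varepsilon^{-1}$ is bounded in $\HH$. The space of rows $H^2Y_\varepsilon$ is closed and invariant, so it equals $H^2\Lambda_\varepsilon$ with $\Lambda_\varepsilon$ inner. Both $Y_\varepsilon\Lambda_\varepsilon^{-1}$ and its inverse are bounded in $\HH$.

Consequently $e^{-S}\Lambda_\varepsilon^{-1}$ and $g_\varepsilon\Lambda_\varepsilon^{-1}$ are bounded in $\HH$, and $\det\Lambda_\varepsilon$ is a constant multiple of $e^{-2S}$. After normalizing $\Lambda_\varepsilon(0)=I$, uniqueness makes $\Lambda_\varepsilon$ real, and so $\Lambda_\varepsilon\in\mathcal L$. By Proposition \ref{realize}, $\Lambda_\varepsilon E\Lambda_\varepsilon^{-1}\in\mathcal P'$.

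\emph{Step 3: the limit $\varepsilon\to0$.} We have $\|\Lambda_\varepsilon(S)^{\pm1}\|\le e^{|\re S|}$. So, along a subsequence, $\Lambda_\varepsilon$ converges locally uniformly to some $\tilde\Lambda\in\mathcal L$. By \eqref{cong}, the row
\[
\left((1+S)^{-2}g+\varepsilon(1,\sqrt2,0)\right)\Lambda_\varepsilon^{-1}
\]
is bounded in $\HH$. By the maximum principle, its norm is at most $1+2\varepsilon$. Hence $(1+S)^{-2}g\tilde\Lambda^{-1}$ is bounded in $\HH$.

Write $H^2\Lambda\cap H^2\tilde\Lambda=H^2\hat\Lambda$ with $\hat\Lambda$ inner. This space contains $e^{-S}H^2$ and $(1+S)^{-3}g$. So $\det\hat\Lambda$ is a constant multiple of some $e^{-\hat\beta S}$. The rows $(1+S)^{-3}g$, $e^{-S}e_1^T$ and $e^{-S}e_2^T$ remain bounded in $\HH$ after multiplication by $\hat\Lambda^{-1}$. Taking their determinant, we find that $(1+S)^{-3}e^{(\hat\beta-2)S}g_0$ is bounded in $\HH$. By the Phragm\'en-Lindel\"of principle and the choice of $g_0$, this implies $\hat\beta\le2$.

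Now $\hat\Lambda\Lambda^{-1}$ and $\hat\Lambda\tilde\Lambda^{-1}$ are inner, and their determinants are constant multiples of $e^{(2-\hat\beta)S}$. So $\hat\beta=2$, and both matrices are constant. Since $\Lambda(0)=\tilde\Lambda(0)$, we conclude that $\tilde\Lambda=\Lambda$. Thus $P$ is a limit of elements of the closed set $\mathcal P'$, and the proof of Theorem \ref{thm2} is complete.

\section{Proof of Theorem \ref{thm3}}\label{proof3}

By Theorem \ref{thm2}(ii), it suffices to show that every subsequential limit $u_P$ has $P=P_\star$. The hypothesis gives $u_P(0,0)=1/(2\sqrt2)$, so the function $\psi=P_{10}-P_{01}$ has $\psi'(0)=1$. Letting $m\to\infty$ in \eqref{riesz}, we obtain
\[
1=\sum_{k\in\mathbb Z}\frac1{|S_k|^2}\,\frac{\psi(S_k)}{\sinh S_k}.
\]
The weights $|S_k|^{-2}$ have sum $1$, and every quotient has modulus at most $1$. Hence $\psi(S_k)=\sinh S_k=\pm\ii$ for all $k$.

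By \eqref{psi}, the value $\pm\ii$ is attained only by the orthogonal projection onto $(1,\pm\ii,0)^T$. For $P_\star$ the function $\psi$ is $\sinh S$, so $P(S_k)=P_\star(S_k)$ for all $k$. It follows that $(P-P_\star)/\cosh S$ is entire. It is bounded on the circles $|S|=\pi m$, so it is constant, and it vanishes at $S=0$. Therefore $P=P_\star$.

Conjugation by $\diag(1,1,-1)$ preserves both $P_\star$ and the system \eqref{flow}. By uniqueness, $(P_1)_{20}=0$ for all $(X,T)$, so $u_\star$ is real. For real $u$, equation \eqref{SS} with $c=-1$ reads $u_t=u_{xxx}+12u^2u_x$, which is the stated equation for $q=\sqrt2\,u$. This completes the proof.

\section{Conclusions}\label{concl}

We have shown that the general rogue waves of the Sasa-Satsuma equation have height $\gamma N+O(\sqrt N)$, with $\gamma$ explicit and less than $2$, and we have given parameters that achieve this height. We have also identified all near-field limits of these waves. They are the solutions $u_P$ with $P\in\mathcal P$, and the highest waves all converge, up to a phase, to the real solution $u_\star$. The upper bound and the constructions rest on the same uniform estimate for the spectral projections. Two questions are left open: whether the error $O(\sqrt N)$ has the optimal order, and the exact value of $H_N(\kappa)$ for finite $N$ and $\kappa$.

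\end{document}
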